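\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\oo}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}
\title[Virtual Riemann-Roch from smooth Riemann-Roch]{Virtual Riemann-Roch\\ from Riemann-Roch for Smooth Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the virtual Grothendieck-Riemann-Roch theorem of Fantechi and G\"ottsche, in its full generality, from two applications of Grothendieck's theorem for smooth varieties. Riemann-Roch for singular schemes is not used. The virtual fundamental class and the virtual structure sheaf are Euler classes of one vector bundle on the exceptional divisor of a blowup, and the Euler class of this bundle annihilates the contribution of the singularities.
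\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a closed subscheme of a smooth scheme, and suppose that $X$ carries a $1$-perfect obstruction theory. This determines a cycle class $[X]^\vir$ and classes $\oo_X^\vir\in K_0(X)$ and $T_X^\vir\in K^0(X)$. Fantechi and G\"ottsche \cite[Theorem~3.3]{FG} proved that, with these in place of the fundamental class, the structure sheaf and the tangent bundle, the Grothendieck-Riemann-Roch formula holds for every proper morphism from $X$ to a smooth scheme.

Their proof rests on the Riemann-Roch transformation $\tau$ for singular schemes, which is constructed from localized Chern characters in \cite{BFM} and extended beyond the quasiprojective case in \cite{FuG}. It also uses Verdier's formula \cite{Ve} for the behaviour of $\tau$ under lci morphisms, three times: to compare the cones attached to different presentations of the cotangent complex, to specialize to a normal cone, and to intersect with a zero section.

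In this paper we show that the theorem follows from its classical special case, in which $X$ is smooth, without any of this theory. We write $[X]^\vir$ and $\oo_X^\vir$ as the Euler classes, in Chow groups and in $K$-theory, of a vector bundle $W$ on the exceptional divisor $D$ of a blowup $B$. Since $B\setminus D$ is smooth, classical Riemann-Roch computes the Chern character of $\oo_B$ in a smooth ambient variety, up to an unknown cycle on $D$. It therefore computes that of $\oo_D$, up to $c_1(\oo(D))$ times an unknown cycle on $D$. We never have to determine this cycle, because
$$\ctop(W)\cdot c_1(\oo(D))=0\quad\text{on }D.$$

The proof consists of Proposition~\ref{key}, the choice of an ambient space in Lemma~\ref{ambient}, and the computation just described. Besides the classical theorem it uses excision for Chow groups and the basic properties of top Chern classes. If $X$ is not quasiprojective, and only then, we also use the theorems of Nagata and Hironaka. In the last subsection, which is not needed for the main theorem, we check that the same computation gives the formula of \cite{FG} for $\tau_X(\oo_X^\vir)$. In that form it needs neither compactification nor resolution of singularities.

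Several ingredients are taken from earlier work. The cone $\Gamma$ of \ref{cone}, and the expression of $[X]^\vir$ as the result of two successive intersections on it, are in Graber and Pandharipande \cite[Sections~1 and~3]{GP}. So is the general plan of deriving a virtual formula from the classical one on an ambient space, which they carry out for torus localization. The same cone underlies Siebert's formula for $[X]^\vir$ \cite{Si} and Thomas's formula for $\oo_X^\vir$ \cite{Th}. The closest precedent for our treatment of the unknown cycle is the argument of Ciocan-Fontanine and Kapranov in their Riemann-Roch theorem for $[0,1]$-manifolds \cite[Section~4.3]{CFK}, adapted in \cite[Proposition~3.1]{FG}. There an error term in $\tau$ is supported on the special fibre of the deformation to the normal cone, and so specializes to zero.

Later versions of the theorem include an equivariant one by Ravi and Sreedhar \cite{RS}, which is reduced to \cite{FG}, and one for almost perfect obstruction theories by Savvas \cite{Sa}, which is again based on $\tau$. For derived schemes there are proofs by Lowrey and Sch\"urg \cite{LS}, using bivariant theories, and by Khan \cite{Kh}, using motivic homotopy theory. We do not know of an earlier deduction from the smooth case alone.

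\section{Background material}

\subsection{Conventions}
As in \cite{FG}, the ground field is algebraically closed of characteristic zero, and schemes are separated, of finite type, and embeddable in a smooth scheme. Chow groups $A_*$ have rational coefficients. The Grothendieck groups of vector bundles and of coherent sheaves are $K^0$ and $K_0$. Pullbacks of vector bundles, and pushforwards along inclusions of closed subschemes, are often left out of the notation. By \emph{excision} we mean that, for $Z\subset S$ closed, a class in $A_*(S)$ which vanishes on $S\setminus Z$ comes from $A_*(Z)$ \cite[Proposition~1.8]{Fu}.

\subsection{Smooth schemes}\label{smooth}
On a smooth scheme every coherent sheaf is a quotient of a vector bundle, and $K^0=K_0$ \cite[Exercises~III.6.8, III.6.9]{Ha}. The first property passes to closed subschemes.

Every scheme that we consider has a locally closed embedding in a smooth complete scheme. For a quasiprojective scheme one takes $\PP^n$. In general one uses that every smooth scheme is open in a smooth complete one \cite{Na}, \cite{Hi}.

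\subsection{Riemann-Roch for smooth schemes}
If $g:S\to S'$ is a proper morphism of smooth schemes and $\xi\in K^0(S)$, then
\begin{equation}\label{GRR}
\ch(g_*\xi)\cdot\td(T_{S'})\cap[S']=g_*\big(\ch(\xi)\cdot\td(T_S)\cap[S]\big);
\end{equation}
see \cite{BS}, \cite[Theorem~15.2]{Fu}. The classical proof covers quasiprojective $S$, for which $g$ factors through a closed embedding in $S'\times\PP^n$.

The general case does not require the singular theory either. By Chow's lemma and \cite{Hi} there is a proper birational $\pi:\widetilde S\to S$ with $\widetilde S$ smooth and quasiprojective, and $R\pi_*\oo_{\widetilde S}=\oo_S$. Then $\xi=\pi_*\pi^*\xi$, and \eqref{GRR} for $\pi$ and $g\circ\pi$ implies \eqref{GRR} for $g$.

\subsection{Euler classes}\label{euler}
We treat Chow groups and $K$-theory together. Let $H$ be either $A_*$ or $K_0$, and let $\cl S\in H(S)$ be $[S]$ or $[\oo_S]$ accordingly. For a vector bundle $F$ on $S$, let $e(F):H(S)\to H(S)$ be the product with $\ctop(F)$, respectively with $\Lambda_{-1}F^\vee=\sum(-1)^i[\Lambda^iF^\vee]$. A computation with Chern roots \cite[Example~3.2.5]{Fu} gives
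\begin{equation}\label{BSid}
\ch(\Lambda_{-1}F^\vee)=\ctop(F)\cdot\td(F)^{-1}.
\end{equation}

A section $s$ of $F$ with zero scheme $Z$ defines a map $s^!:H(S)\to H(Z)$. For $A_*$ it is the refined intersection with the zero section of $F$. For $K_0$ one tensors a sheaf with the Koszul complex of $s$ and takes the alternating sum of the homology sheaves. We need three properties:
\begin{enumerate}
\item[(E1)] $s^!$ followed by pushforward to $S$ is $e(F)$;
\item[(E2)] $s^!$ commutes with flat pullback, in particular with restriction to open subschemes;
\item[(E3)] if $\pi:F\to S$ is the projection and $t$ is the tautological section of $\pi^*F$, then $t^!\circ\pi^*$ is the identity of $H(S)$.
\end{enumerate}
For $A_*$ these are \cite[Proposition~14.1(a), Theorem~6.2(b), Corollary~6.5]{Fu}. For $K_0$ the first two are clear from the definition. The third holds because, for every coherent sheaf $\mathcal F$ on $S$, the fibre coordinates form a regular sequence on $\pi^*\mathcal F$.

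\section{The virtual Riemann-Roch theorem}

\subsection{Setup and notation}\label{setup}
Let $\phi:E^\bullet\to\tau_{\ge-1}L_X^\bullet$ be a $1$-perfect obstruction theory on a scheme $X$. Given a resolution $[E^{-1}\to E^0]$ of $E^\bullet$ by vector bundles, write $\partial:E_0\to E_1$ for its dual, so that $T_X^\vir=[E_0]-[E_1]$. The intrinsic normal cone $\mathfrak C_X$ is a closed substack of $[E_1/E_0]$. Let $C\subset E_1$ be its inverse image and $t$ the tautological section of $E_1$ on $C$. The zero scheme of $t$ is $X$, and by definition
$$\cl X^\vir:=t^!\cl C$$
is $[X]^\vir$ for $H=A_*$ and $\oo_X^\vir$ for $H=K_0$. These classes, like $T_X^\vir$, do not depend on the resolution \cite[Proposition~5.3, Remark~5.4]{BF}.

Let $X\subset M$ be a closed embedding in a smooth scheme, with ideal $I$. We call the resolution \emph{adapted to $M$} if $\phi$ is represented by a map of complexes
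$$[E^{-1}\to E^0]\longrightarrow L(M):=[I/I^2\to\Omega_M|_X].$$
Adapted resolutions exist (cf.\ \cite[Section~1]{GP}). Indeed, by \ref{smooth} we can represent $\phi$ by a map to $L(M)$ from a complex of vector bundles in degrees $\le0$. This map factors through the truncation $\tau_{\ge-1}$ of the complex, which consists of vector bundles because $E^\bullet$ is perfect in $[-1,0]$.

If the embedding lifts along a morphism $M_1\to M$ of smooth schemes, then a resolution adapted to $M$ is also adapted to $M_1$, by composition with $L(M)\to L(M_1)$.

\subsection{The cone and its completion}\label{cone}
Fix $M$ and an adapted resolution, and put $T:=T_M|_X$. The map $E^{-1}\to I/I^2$ gives a morphism of cones $\psi:C_{X/M}\to E_1$. Since $\mathfrak C_X=[C_{X/M}/T]$, the morphism $C_{X/M}\to\mathfrak C_X$ is a $T$-torsor. Its base change to $C=\mathfrak C_X\times_{[E_1/E_0]}E_1$ is
$$u:\Gamma:=C_{X/M}\times_XE_0\longrightarrow C,\qquad u(c,v)=\psi(c)+\partial v.$$
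So $u$ is a smooth morphism of cones, and the inverse image of the vertex $X\subset C$ is the orbit of the vertex of $\Gamma$, a subcone isomorphic to $T$. This is the exact sequence of cones $0\to T\to\Gamma\to C\to0$ of \cite{GP}.

Let $D:=\PP(\Gamma\oplus1)$ be the projective completion of $\Gamma$. It contains $\Gamma$ as an open subscheme, on which $\oo(1)$ is trivialized by the last coordinate. Let $z:X\to\Gamma\subset D$ be the vertex. We put
$$h:=c_1(\oo(1)),\qquad W:=(E_1\oplus T)\otimes\oo(1).$$

\subsection{Two identities for the Euler class}

\begin{Proposition}\label{key}
\begin{enumerate}
\item In $A_*(D)$ and $K_0(D)$ respectively,
$$\ctop(W)\cap[D]=z_*[X]^\vir,\qquad \Lambda_{-1}W^\vee\otimes\oo_D=z_*\oo_X^\vir.$$
\item For every $\alpha\in A_*(D)$ we have $h\cdot\ctop(W)\cap\alpha=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The morphism $u:\Gamma\to E_1$ is homogeneous of degree one. It therefore defines a section $a$ of $E_1(1)$ on $D$, with zero scheme $\PP(T\oplus1)$. On $\PP(T\oplus1)$ the tautological section $b$ of $T(1)$ has zero scheme $z(X)$. Applying (E1) twice we get
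$$e(W)\alpha=z_*(b^!a^!\alpha)\qquad\text{for all }\alpha\in H(D).$$
This proves (2), because $z^*\oo(1)$ is trivial.

For (1) we have to compute $b^!a^!\cl D$. By (E2) we can do so on the open neighbourhood $\Gamma$ of $z(X)$. There $a=u^*t$, and $b$ is the tautological section on the total space of $\pi:T\to X$. Since $u$ is flat, (E2) and (E3) give
$$b^!a^!\cl\Gamma=b^!a^!u^*\cl C=b^!\pi^*t^!\cl C=\cl X^\vir.\qedhere$$
\end{proof}

\subsection{Main theorem}

\begin{Theorem}[virtual Grothendieck-Riemann-Roch, \cite{FG}]\label{main}
For every proper morphism $f:X\to Y$ to a smooth scheme and every $V\in K^0(X)$, we have in $A_*(Y)$
$$\ch\big(f_*(V\otimes\oo_X^\vir)\big)\cdot\td(T_Y)\cap[Y]=f_*\big(\ch(V)\cdot\td(T_X^\vir)\cap[X]^\vir\big).$$
\end{Theorem}

Taking for $Y$ a point, one obtains the following.

\begin{Corollary}[virtual Hirzebruch-Riemann-Roch]
For $X$ proper and $V\in K^0(X)$,
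$$\chi(X,V\otimes\oo_X^\vir)=\int_{[X]^\vir}\ch(V)\cdot\td(T_X^\vir).$$
\end{Corollary}

By additivity we may assume that $X$ and $Y$ are connected and that $V$ is a vector bundle. We first move all the data to a smooth variety, by a standard argument.

\begin{Lemma}\label{ambient}
There are a closed embedding of $X$ in a smooth variety $M$ and a resolution adapted to $M$, such that $f$ extends to a proper morphism $M\to Y$ and $V$, $E_0$, $E_1$ extend to vector bundles on $M$.
\end{Lemma}

\begin{proof}
Choose a locally closed embedding $j$ of $X$ in a smooth complete variety $N$, and put $M_0:=N\times Y$. The embedding $(j,f):X\to M_0$ is proper, hence closed, and the proper morphism $M_0\to Y$ extends $f$. Choose a resolution adapted to $M_0$.

View $V$ as a coherent sheaf on $M_0$ and write it as a quotient of a vector bundle $G$. The surjection $G|_X\to V$ lifts the embedding of $X$ to a Grassmann bundle of quotients of $G$, and the universal quotient restricts to $V$. This Grassmann bundle is smooth and proper over $M_0$, and the resolution remains adapted to it by \ref{setup}. Repeat this step for $E_0$ and for $E_1$.
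\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
First step: we realize $D$ as an exceptional divisor. Take $M$ as in the lemma, and denote the extended bundles by the same letters. Let $M'\to M$ be the projective completion of the vector bundle $F:=E_0\oplus\oo_M$, and embed $X\subset M\subset M'$ by the zero section. Let $J$ be the ideal of $X$ in $M'$. On the total space of $F$ we have $J^k=\bigoplus_{l\ge0}I^{k-l}\otimes\Sym^lF^\vee$, where $I^m=\oo_M$ for $m\le0$. Hence
$$C_{X/M'}=C_{X/M}\times_XF|_X=\Gamma\oplus1.$$
So the blowup $B$ of $M'$ along $X$ has exceptional divisor $D$, and the line bundle $\oo_B(-D)$ restricts to $\oo(1)$ on $D$.

A surjection onto $J$ from a vector bundle $G$ on $M'$ embeds $B$ in the projective bundle $P:=\Proj\Sym G$, with $\oo_P(1)|_B=\oo_B(-D)$. The variety $P$ is smooth, the composition $q:P\to M'\to M\to Y$ is proper, and $q\circ z=f$. We extend $h$ and $W$ to $P$ as $c_1(\oo_P(1))$ and $(E_1\oplus T_M)\otimes\oo_P(1)$. In $K^0(X)$ we have
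\begin{equation}\label{tangent}
z^*(T_{M'}-W)=(T+E_0+1)-(E_1+T)=T_X^\vir+1.
\end{equation}

Second step: we compute on $P$. The scheme $B\setminus D\cong M'\setminus X$ is smooth, and it is closed in $P\setminus D$. By \eqref{GRR} for this embedding and by excision, there is a class $\gamma\in A_*(D)$ such that, in $A_*(P)$,
$$\ch(\oo_B)\cdot\td(T_P)\cap[P]=\td(T_{M'})\cap[B]+\gamma.$$
Since $\oo_P(1)|_B=\oo_B(-D)$, we have $\ch(\oo_D)=(1-e^h)\ch(\oo_B)$ and $-h\cap[B]=[D]$. Multiplying by $1-e^h=-h(1+\frac h2+\cdots)$ therefore gives
\begin{equation}\label{divisor}
\ch(\oo_D)\cdot\td(T_P)\cap[P]=\td(T_{M'})\cap[D]+h\cap\gamma'
\end{equation}
for some $\gamma'\in A_*(D)$.

Now multiply \eqref{divisor} by $\ch(V\otimes\Lambda_{-1}W^\vee)$, which by \eqref{BSid} is equal to $\ch(V)\cdot\td(W)^{-1}\cdot\ctop(W)$. The term containing $\gamma'$ vanishes by Proposition~\ref{key}(2). By Proposition~\ref{key}(1), the projection formula and \eqref{tangent}, what remains is
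\begin{align*}
\ch\big(z_*(V\otimes\oo_X^\vir)\big)\cdot\td(T_P)\cap[P]
&=\ch(V)\cdot\td(T_{M'}-W)\cap z_*[X]^\vir\\
&=z_*\big(\ch(V)\cdot\td(T_X^\vir)\cap[X]^\vir\big).
\end{align*}
Apply $q_*$, and use \eqref{GRR} for $q$ on the left hand side. As $q\circ z=f$, this is the theorem.
\end{proof}

\subsection{The formula in the Chow group of $X$}
In \cite{FG} the theorem is derived from an identity in $A_*(X)$ whose statement involves $\tau_X:K_0(X)\to A_*(X)$. We show that this identity is also a consequence of Proposition~\ref{key}.

We use the following parts of \cite[Theorem~18.3]{Fu}. The map $\tau$ commutes with proper pushforward and with restriction to open subschemes. It satisfies $\tau_S(F\otimes\xi)=\ch(F)\cap\tau_S(\xi)$ for $F\in K^0(S)$, and $\tau_S(\oo_S)=\td(T_S)\cap[S]$ for $S$ smooth. For an effective Cartier divisor $D\subset B$ it satisfies
$$\tau_D(\oo_D)=\td(\oo(D))^{-1}\cap\big(D\cdot\tau_B(\oo_B)\big).$$

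\begin{Proposition}[\cite{FG}]
$\tau_X(\oo_X^\vir)=\td(T_X^\vir)\cap[X]^\vir$.
\end{Proposition}

\begin{proof}
Assume that $X$ is connected, and start from a closed embedding in any smooth variety $M_0$. Pass to Grassmann bundles as in Lemma~\ref{ambient}, and construct $M'$ and $B$ as above; no properness is needed for this. By excision $\tau_B(\oo_B)=\td(T_{M'})\cap[B]+\gamma$ with $\gamma\in A_*(D)$. Since $D\cdot\gamma=-h\cap\gamma$, we get
$$\tau_D(\oo_D)=\td(T_{M'})\cap[D]+h\cap\gamma'$$
in $A_*(D)$, for some $\gamma'$. Multiply by $\ch(\Lambda_{-1}W^\vee)$. Then \eqref{BSid}, Proposition~\ref{key} and \eqref{tangent} give
$$z_*\tau_X(\oo_X^\vir)=z_*\big(\td(T_X^\vir)\cap[X]^\vir\big).$$
Finally, push forward along the projection $D\to X$, of which $z$ is a section.
\end{proof}

\end{document}
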